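\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathsf d}
\newcommand{\HH}{\mathsf H}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\init}{\mathrm{init}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Homogenization of the Landau--Lifshitz equation\\ with small or vanishing damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study periodic homogenization of the Landau--Lifshitz equation when the damping $\alpha$ may tend to zero together with the period $\eps$. The initial data do not depend on $\eps$, so they excite spin waves of wavelength $\eps$ that carry a fixed part of the energy. For every smooth periodic medium we prove that $\alpha\gtrsim\eps$ suffices for the solution to exist as long as the homogenized solution is smooth, to be Lipschitz uniformly in $\eps$, and to converge at the rate $\eps$ in the maximum norm. This threshold is sharp in every dimension $n\ge2$: for one fixed medium and one fixed smooth datum, both estimates fail whenever $\alpha=o(\eps)$. The rate $\eps$ in $L^2$ persists in a range below the threshold. Multilayers in the whole space need no damping. For them the estimates hold on a fixed time interval for all $\alpha\in[0,1]$, which includes Schr\"odinger maps, and the classical corrector describes the gradient if and only if $\alpha\gg\eps^2$.
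\end{abstract}

\section{Introduction}

The magnetization $m^\eps(x,t)\in\mathbb S^2$ of a periodic ferromagnetic composite, driven by exchange interaction alone, obeys the Landau--Lifshitz equation
\begin{equation}\label{LL}
\partial_tm^\eps=-m^\eps\times Lm^\eps-\alpha\,m^\eps\times(m^\eps\times Lm^\eps),\qquad m^\eps(\cdot,0)=m_\init .
\end{equation}
Here $L=\nabla\cdot(a(x/\eps)\nabla)$, the coefficient $a$ is positive and periodic, and $\alpha\ge0$ is the damping constant. As $\eps\to0$ one expects $m^\eps$ to approach a solution $m_0$ of the same equation with a constant effective matrix. Multiscale methods such as \cite{LRhmm} rest on this approximation. In many magnetic materials $\alpha$ is very small, and for $\alpha=0$ the problem becomes the dispersive Schr\"odinger map equation. We ask how much damping homogenization needs.

Convergence of weak solutions for fixed $\alpha>0$, without rates, is shown in \cite{Sant,ABMN}, and the static problem is treated in \cite{AD}. The starting point of this paper is the work of Leitenmaier and Runborg \cite{LR}. They assume that a classical solution of \eqref{LL} exists and that
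\begin{equation}\label{Lip}
\|\nabla m^\eps(\cdot,t)\|_{L^\infty}\le M\quad\text{uniformly in }\eps .
\end{equation}
From this they obtain the rate $\eps$ in $L^2$ on fixed time intervals, and convergence of corrected gradients on intervals that shrink with $\eps$. Chen, Liu and Sun \cite{CLS} replace \eqref{Lip} by a $W^{1,6}$ bound, which they prove on a short time interval for initial data adapted to the microstructure. They obtain rates in $H^1$ and include the stray field and Neumann conditions; see also \cite{GQS}. In all these works on the dynamics $\alpha$ is fixed. The stability estimate of \cite{LR} absorbs the precession term into the damping term, so its constant grows exponentially in $1/\alpha$. Yet the numerical example in \cite{LR} has $\alpha=0.02$ and $\eps=1/70$, so that $\alpha$ and $\eps$ are comparable.

Small damping is delicate because data independent of $\eps$ are \emph{ill prepared}. Their energy exceeds the homogenized energy by an amount of order one, as is familiar for the wave equation \cite{BFM}. The excess goes into spin waves of amplitude $\eps$, wavelength $\eps$ and frequency $\eps^{-2}$. These waves have lifetime $\eps^2/\alpha$ and can move with speed $1/\eps$, so they cover a distance $\eps/\alpha$. On the way they feel the topological density $m_0\cdot(\partial_jm_0\times\partial_km_0)$ as a magnetic field, an effect known in physics \cite{DBCL}.

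Our main result is that the ratio $\eps/\alpha$ decides whether \eqref{Lip} is true. If the ratio is bounded, then \eqref{Lip} and the rate $\eps$ in $L^\infty$ hold for every smooth periodic medium, on any interval where $m_0$ is smooth. If it is unbounded, the spin waves can pile up in thin layers, and both estimates can fail on arbitrarily short time intervals. In a multilayer there is only one direction of fast propagation, and in the whole space the magnetic potential in that direction can be removed. We use this to prove homogenization with no damping at all. To our knowledge this is the first such theorem for Schr\"odinger maps with ill-prepared data.

Several of our tools have a history. Keeping $y=x/\eps$ as an independent variable in an exact equation is the method of singular systems from nonlinear geometric optics \cite{JMR}. Moving frames and covariant energy estimates are standard for Schr\"odinger maps \cite{CSU,DW}. Large terms with variable coefficients are known to create small scales in other singular limits \cite{CJS,DDM}, and \cite{DDM} uses weighted energies to control them. Oscillations on higher Bloch bands are studied for linear and semilinear Schr\"odinger equations in \cite{AP,Spa}. The concentration mechanism in our counterexample is analogous to resonant absorption of Alfv\'en waves \cite{CH}.

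Section~\ref{s:prel} fixes notation. Section~\ref{s:main} states the theorems and deduces the positive ones from two energy estimates. In Section~\ref{s:hom} we derive an exact two-scale equation. Section~\ref{s:sob} contains the commutator and product estimates, and Section~\ref{s:en} the energy estimates. The counterexample is constructed in Section~\ref{s:fail}.

\section{Preliminaries}\label{s:prel}

The domain $\Omega$ is $\R^n$ or $\T^n=\R^n/\mathbb Z^n$, with any $n\ge1$. On the torus we require $1/\eps\in\mathbb N$. The cell is $Y=\T^n$. Repeated indices are summed from $1$ to $n$.

\subsection{Basic notation and differential operators}
On functions of $y\in Y$ we use
\[
\HH\phi=-\partial_{y_j}(a\,\partial_{y_j}\phi),\qquad B_j\phi=a\,\partial_{y_j}\phi+\partial_{y_j}(a\phi).
\]
The correctors $\chi_k,\chi_{jk}$, of mean zero, and the homogenized matrix $\bar a$ are defined by
\begin{equation}\label{cell}
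\HH\chi_k=\partial_{y_k}a,\qquad \bar a_{jk}=\int_Ya(\delta_{jk}+\partial_{y_j}\chi_k)\,dy,\qquad \HH\chi_{jk}=B_j\chi_k+a\delta_{jk}-\bar a_{jk}.
\end{equation}
The \emph{homogenized equation} is \eqref{LL} with $L$ replaced by $\bar a_{jk}\partial_j\partial_k$.

On the tangent plane $T_m\mathbb S^2$ we let multiplication by $i$ be $V\mapsto-m\times V$. If $\mathsf P_m$ denotes the orthogonal projection onto that plane, then \eqref{LL} reads
\begin{equation}\label{LLc}
\partial_tm=(\alpha+i)\,\mathsf P_mLm .
\end{equation}
Let $m_0(x,t)\in\mathbb S^2$ be a smooth map with bounded derivatives, later the homogenized solution. In a local orthonormal frame $e_1$, $e_2=ie_1$ along $m_0$, tangent fields are complex functions. For $\nu\in\{t,1,\dots,n\}$ the covariant derivative $\dd_\nu=\mathsf P_{m_0}\partial_\nu$ satisfies
\[
\dd_\nu=\partial_\nu+iA_\nu,\qquad A_\nu=\partial_\nu e_1\cdot e_2,\qquad
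[\dd_\nu,\dd_{\nu'}]=iF_{\nu\nu'},\qquad F_{\nu\nu'}=m_0\cdot(\partial_\nu m_0\times\partial_{\nu'}m_0).
\]
We write $q_\nu$ for the tangent field $\frac12\partial_\nu m_0$. For tangent fields $u,v,w$, the product $\bar uv$ is a scalar and $\bar uvw$ is a tangent field, independently of the frame. No global frame is therefore needed. On scalars, $\dd_\nu$ means $\partial_\nu$. For fields that also depend on $y$ we set
\begin{equation}\label{DL}
D_j=\dd_j+\eps^{-1}\partial_{y_j},\qquad
\LL=D_jaD_j=-\eps^{-2}\HH+\eps^{-1}B_j\dd_j+a\,\dd_j\dd_j .
\end{equation}

\subsection{Function spaces and norms}
Fix an even integer $s>n+2$. The norm and inner product of $L^2(\Omega\times Y)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. For a parameter $0<\eta\le1$ put
\[
\|v\|_k^2=\sum_{|\beta|+|\gamma|\le k}\|(\eta\dd)^\beta\partial_y^\gamma v\|^2,\qquad \kappa=\eta^{-n/2},
\]
where $(\eta\dd)^\beta$ runs over ordered products of the spatial derivatives. Regard $v$ as an $\R^3$-valued function of $(x/\eta,y)$. Then $\kappa\|v\|_k$ is equivalent to its usual $H^k$ norm, uniformly in $\eta$. Sobolev's inequality, in $(x/\eta,y)$ or in $y$ alone, gives
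\begin{equation}\label{sob}
\|v\|_{L^\infty}\le C\kappa\|v\|_{s-2},\qquad
\|uv\|_s\le C\kappa\|u\|_s\|v\|_s,\qquad
\|v(\cdot,\cdot/\eps)\|_{L^2(\Omega)}\le C\|v\|_{s-2}.
\end{equation}

\subsection{Uniqueness}
We call a solution \emph{smooth} on $[0,T]$ if its gradient lies in $C([0,T];H^k(\Omega))$ for every $k$.

\begin{lemma}\label{l:uniq}
For every $\alpha\ge0$, problem \eqref{LL} has at most one smooth solution.
\end{lemma}
\begin{proof}
Let $m,m'$ be solutions, $e=m-m'$ and $a^\eps=a(\cdot/\eps)$. We have $m\cdot e=-m'\cdot e=\frac12|e|^2$ and $\mathsf P_mLm=Lm+a^\eps|\nabla m|^2m$. Integration by parts gives
\[
\frac12\frac d{dt}\int|e|^2=-\int a^\eps e\cdot(\partial_jm\times\partial_jm')-\alpha\int a^\eps|\nabla e|^2+\frac\alpha2\int a^\eps(|\nabla m|^2+|\nabla m'|^2)|e|^2 .
\]
The components of $e$, $\partial_jm$, $\partial_jm'$ along $m$ are $\frac12|e|^2$, $0$ and $e\cdot\partial_jm'$. The triple product is therefore at most $C|e|^2|\nabla m||\nabla m'|$, and Gr\"onwall's inequality applies.
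\end{proof}

The same proof applies to the homogenized equation.

\section{Main results}\label{s:main}

Throughout, $0<\eps\le1$ and $0\le\alpha\le1$, and we assume the following.
\begin{itemize}
\item[(A1)] The coefficient $a\in C^\infty(Y)$ is positive.
\item[(A2)] The homogenized equation has a smooth solution $m_0$ on $[0,T]$ with datum $m_\init$.
\end{itemize}
Nothing is assumed about $m^\eps$. Constants depend only on $n$, $T$ and upper bounds for $1/\min a$, $\|a\|_{C^r}$ and $\sup_t\|\nabla m_0\|_{H^r}$, for some $r=r(n)$. The map $m_0$ depends on $\alpha$, but the constants do not depend on $\eps$ or $\alpha$ in any other way. For every smooth datum there is a $T>0$ for which (A2) holds with bounds uniform in $\alpha\in[0,1]$; see \cite{DW} or Remark~\ref{r:loc}. We measure the error in the gradient by
\[
\RR^\eps_j=\partial_jm^\eps-\partial_jm_0-(\partial_{y_j}\chi_k)(x/\eps)\,\partial_km_0 .
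\]

\begin{theorem}[General media]\label{t:gen}
There are constants $K$ and $C$ with the following property. If $\alpha\ge K\eps^{(n+2)/(n+1)}$, then \eqref{LL} has a smooth solution on $[0,T]$, and for $0\le t\le T$,
\begin{gather}
\|m^\eps-m_0\|_{L^2}\le C\eps,\qquad \|\RR^\eps\|_{L^2(\Omega\times(0,T))}\le\frac{C\eps}{\sqrt\alpha},\label{est1}\\
\|\nabla m^\eps\|_{L^\infty}+\frac1\eps\|m^\eps-m_0\|_{L^\infty}\le C\Big(1+\frac\eps\alpha\Big)^{n/2}.\label{est2}
\end{gather}
\end{theorem}

In particular, if $\alpha\ge c\eps$ for some $c>0$, then \eqref{Lip} and the rate $\eps$ in $L^\infty$ hold on $[0,T]$ for all small $\eps$. The next theorem shows that this condition cannot be weakened.

\begin{theorem}[Sharpness]\label{t:sharp}
Let $n\ge2$ and $\Omega=\T^n$. There are a trigonometric polynomial $a$, arbitrarily close to $1$, and a smooth datum $m_\init$ with the following property. Along any sequence of pairs $(\eps,\alpha)$ with $\eps\to0$ and $\alpha/\eps\to0$, there are times $t_\eps\to0$ such that $m^\eps$ is smooth on $[0,t_\eps]$ and
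\[
\|\nabla m^\eps(\cdot,t_\eps)\|_{L^\infty}\to\infty,\qquad \frac1\eps\|(m^\eps-m_0)(\cdot,t_\eps)\|_{L^\infty}\to\infty .
\]
\end{theorem}

For this medium and datum, \eqref{Lip} thus holds for small $\eps$ \emph{if and only if} $\liminf\alpha/\eps>0$. By \eqref{est1}, homogenization in $L^2$ survives the loss of the Lipschitz bound when $K\eps^{(n+2)/(n+1)}\le\alpha\ll\eps$.

For multilayers we add one assumption.
\begin{itemize}
\item[(A3)] The coefficient depends only on $y_1$. Moreover, either $\Omega=\R^n$, or $\Omega=\T^n$ and $\int_0^1F_{k1}\,dx_1=0$ for all $k$, $x_2,\dots,x_n$ and $t$.
\end{itemize}
The condition on the torus is automatic if $n=1$, or if $m_\init$ is even in $x_1$.

\begin{theorem}[Multilayers]\label{t:lay}
Assume in addition (A3). There are positive constants $T_0\le T$, $\eps_0$, $K$ and $C$ such that the following holds for $\eps\le\eps_0$ and \emph{all} $\alpha\in[0,1]$.
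\begin{enumerate}
\item[(i)] Problem \eqref{LL} has a smooth solution on $[0,T_0]$, and on this interval
\[
\|\nabla m^\eps\|_{L^\infty}\le C,\qquad \|m^\eps-m_0\|_{L^2\cap L^\infty}\le C\eps,\qquad \sqrt\alpha\,\|\RR^\eps\|_{L^2(\Omega\times(0,T_0))}\le C\eps .
\]
\item[(ii)] One can take $T_0=T$ if $\alpha\ge K\eps^2$, and also if $\|\nabla a\|_{C^{r-1}}\le1/K$.
\item[(iii)] Suppose that $a$ is not constant and $\partial_1m_\init\not\equiv0$. Along a sequence with $\eps\to0$ and uniform bounds on $m_0$, we have $\RR^\eps\to0$ in $L^2(\Omega\times(0,T_0))$ if and only if $\alpha/\eps^2\to\infty$.
\end{enumerate}
\end{theorem}

Two questions remain open. For general media with $n\ge2$ we do not know whether $m^\eps\to m_0$ on a fixed time interval when $\alpha$ is below the range of Theorem~\ref{t:gen}. For undamped multilayers of large contrast we do not know whether one can take $T_0=T$.

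\subsection{Proof of Theorems \ref{t:gen} and \ref{t:lay}}
We first collect what is proved later. In Section~\ref{s:hom} we represent $m^\eps$ exactly by a tangent field $v(x,y,t)$ with $\|v(0)\|_s\le C$. Put $X=\|v\|_s$ and $p_j=\eps D_jv$, and consider the condition
\begin{equation}\label{S}
\eps\le\eta,\qquad \eps\kappa(1+X)\le1 .
\end{equation}
Under \eqref{S}, Lemma~\ref{l:back} gives
\begin{equation}\label{back}
\begin{gathered}
\|m^\eps-m_0\|_{L^2}\le C\eps(1+X),\qquad \|\RR^\eps\|_{L^2}\le C\|p\|_{s-1}+C\eps(1+X),\\
\|\nabla m^\eps\|_{L^\infty}+\eps^{-1}\|m^\eps-m_0\|_{L^\infty}\le C\kappa(1+X).
\end{gathered}
\end{equation}
In Section~\ref{s:sob} we define an energy $E\simeq X^2$ and a dissipation $G$ with $\|p\|_s\le C(G+\eps X)$. By Proposition~\ref{p:undamped}, $v$ exists as long as $X$ stays bounded. By Proposition~\ref{p:damped}, under \eqref{S},
\begin{equation}\label{damped}
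\frac{dE}{dt}+c_0\frac\alpha{\eps^2}G^2\le C_0(1+E)(1+\kappa^2G^2)+C_0\frac\eta\eps G^2 .
\end{equation}
The constants do not depend on $\eta$. The last term is absent if (A3) holds and $\eta=1$.

\emph{Theorem \ref{t:gen}.} Take $\eta=\eta_0\min(1,\alpha/\eps)$ with $\eta_0=\min(1,c_0/3C_0)$. The last term of \eqref{damped} is then at most one third of the dissipation term. Let $R$ be an upper bound for $(1+E(0))e^{C_0T}$ that is independent of $\eps$, $\alpha$ and $\eta$. For $K\ge1$, the hypothesis on $\alpha$ and the bound $\alpha\le1$ imply
\[
\frac{\alpha}{\eps^2\kappa^2}\ge\eta_0^nK,\qquad \eps^2\kappa^2\le\frac1{\eta_0^nK},\qquad \frac\eta\eps\ge\eta_0K^{1/2}.
\]
Take $K$ large. As long as $1+E\le2R$, condition \eqref{S} holds and $C_0(1+E)\kappa^2\le c_0\alpha/(3\eps^2)$. Hence
\[
\frac{dE}{dt}+\frac{c_0\alpha}{3\eps^2}G^2\le C_0(1+E),
\]
which gives $1+E\le R$. By continuity this bound holds on all of $[0,T]$. It follows also that $\int_0^TG^2\,dt\le C\eps^2/\alpha$. Now \eqref{back} yields \eqref{est1} and \eqref{est2}.

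\emph{Theorem \ref{t:lay}, parts (i) and (ii).} Take $\eta=1$. If $\alpha\ge K\eps^2$, the preceding argument applies without change and gives all the estimates on $[0,T]$. For arbitrary $\alpha$, Proposition~\ref{p:undamped} provides an energy $E_\rho$, comparable to $X^2$ under \eqref{S}, with
\[
\frac{dE_\rho}{dt}\le\Psi(X)\,(X^2+\|\NN_0\|_s^2).
\]
Here $\Psi$ is an increasing function independent of $\eps$ and $\alpha$. By \eqref{N0},
\[
\|v(0)\|_s+\|\NN_0\|_s\le C\delta,\qquad \delta=\|\nabla a\|_{C^{r-1}} .
\]
So $X\le C$ on an interval $[0,T_0]$, uniformly in $\alpha$ and in small $\eps$. As long as $X\le1$ we even have $X\le C\delta e^{Ct}$, so that $T_0=T$ is admissible for small $\delta$. The estimates in (i) follow from \eqref{back}. When $\alpha<K\eps^2$, the one for $\RR^\eps$ only uses $\|p\|_{s-1}\le CX$.

\emph{Part (iii).} Sufficiency follows from (i). For necessity, equation \eqref{v}, Lemma~\ref{l:stereo} and \eqref{sob} give $\|\partial_tm^\eps\|_{L^2}\le C/\eps$ on $[0,T_0]$. The energy identity
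\[
\frac d{dt}\int a(x/\eps)|\nabla m^\eps|^2=-\frac{2\alpha}{1+\alpha^2}\int|\partial_tm^\eps|^2
\]
then implies
\[
\int a(x/\eps)|\nabla m^\eps(t)|^2\ge\Big(\int_Ya\Big)\int|\nabla m_\init|^2-C\eps-\frac{C\alpha t}{\eps^2}.
\]
On the other hand, averaging in $y$ and the decay of the homogenized energy give
\[
\int a(x/\eps)|\nabla m^\eps-\RR^\eps|^2\le\int\bar a_{jk}\,\partial_jm_\init\cdot\partial_km_\init+C\eps .
\]
The matrix $\bar a$ is diagonal, with $\bar a_{11}=(\int_Y1/a)^{-1}<\int_Ya$ and the other diagonal entries equal to $\int_Ya$. Subtracting the two inequalities, we get
\[
C\|\RR^\eps(t)\|_{L^2}\ge\Big(\int_Ya-\bar a_{11}\Big)\|\partial_1m_\init\|_{L^2}^2-C\eps-\frac{C\alpha t}{\eps^2}.
\]
If $\alpha/\eps^2$ is bounded along a subsequence, the right side is bounded below by a positive constant on a fixed time interval. \qed

\section{Homogenization}\label{s:hom}

\subsection{Stereographic coordinates around the homogenized solution}
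For $z\in T_{m_0}\mathbb S^2$ let
\[
\mathcal S(z)=\frac{2z+(1-|z|^2)m_0}{1+|z|^2}\in\mathbb S^2 .
\]
The differential $\mathcal S'(z)$ is complex linear, and
\begin{equation}\label{Sprop}
|\mathcal S(z)-m_0|=\frac{2|z|}{\sqrt{1+|z|^2}},\qquad |\mathcal S'(z)\xi|=\frac{2|\xi|}{1+|z|^2},\qquad|\mathcal S'(z)\xi-2\xi|\le C|z||\xi| .
\end{equation}

\begin{lemma}\label{l:stereo}
Let $z$ and $\xi$ be tangent fields along $m_0$. Put $m=\mathcal S(z)$ and $P_\nu=\dd_\nu z+q_\nu+\bar q_\nu z^2$. Then
\[
\partial_\nu m=\mathcal S'(z)P_\nu,\qquad
\mathsf P_m\partial_\nu\big(\mathcal S'(z)\xi\big)=\mathcal S'(z)\Big[\dd_\nu\xi+2\Big(\bar q_\nu z-\frac{\bar zP_\nu}{1+|z|^2}\Big)\xi\Big].
\]
\end{lemma}
\begin{proof}
Fix a point, and use the stereographic chart given by the frame $(e_1,e_2,m_0)$ at that point. At nearby points the coordinate of $m$ is $g(z)$, where the M\"obius map $g$ represents the rotation of the frame. At the fixed point $g$ is the identity, and $\partial_\nu g$ is a Killing field of the metric $4|dz|^2/(1+|z|^2)^2$. Its value at $0$ is $q_\nu$ and its derivative at $0$ is $iA_\nu$, so it equals $q_\nu+iA_\nu z+\bar q_\nu z^2$. This proves the first formula. The coordinate of $\mathcal S'(z)\xi$ is $g'(z)\xi$, whose derivative at the fixed point is $\partial_\nu\xi+(iA_\nu+2\bar q_\nu z)\xi$. Adding the Christoffel term $-2\bar zP_\nu\xi/(1+|z|^2)$ gives the second formula.
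\end{proof}

\subsection{The exact two-scale equation}
We look for $m^\eps$ in the form
\begin{equation}\label{ansatz}
m^\eps(x,t)=\mathcal S\big(\eps w(x,x/\eps,t)\big),\qquad w(\cdot,\cdot,0)=0 .
\end{equation}
From now on we write
\begin{equation}\label{PG}
P_j=q_j+\eps D_jw+\eps^2\bar q_jw^2,\qquad \Gamma_j=2\bar q_jw-\frac{2\bar wP_j}{1+\eps^2|w|^2}.
\end{equation}
By \eqref{LLc} and Lemma~\ref{l:stereo}, the map \eqref{ansatz} solves \eqref{LL} if, on $\Omega\times Y$,
\[
q_t+\eps\,\dd_tw+\eps^2\bar q_tw^2=(\alpha+i)\big[D_j(aP_j)+\eps a\Gamma_jP_j\big].
\]
The homogenized equation is $q_t=(\alpha+i)\bar a_{jk}\dd_jq_k$. We subtract the classical correctors by setting
\[
w=w^*+v,\qquad w^*=\chi_kq_k+\eps\chi_{jk}\dd_jq_k .
\]
This leads to
\begin{equation}\label{v}
\dd_tv=(\alpha+i)\LL v+\NN,\qquad v(0)=-w^*(0),
\end{equation}
where
\begin{align}
\NN&=f+(\alpha+i)\big[\eps D_j(a\bar q_jw^2)+a\Gamma_jP_j\big]-\eps\bar q_tw^2,\label{N}\\
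f&=(\alpha+i)\big[\LL w^*+\eps^{-1}D_j(aq_j)\big]-\eps^{-1}q_t-\dd_tw^*.\notag
\end{align}
By \eqref{cell} and \eqref{DL}, the terms of order $\eps^{-2}$ and $\eps^{-1}$ in $f$ cancel. What remains is
\[
f=(\alpha+i)\big[a\chi_k\,\dd_l\dd_lq_k+(B_l\chi_{jk})\,\dd_l\dd_jq_k+\eps a\chi_{jk}\,\dd_l\dd_l\dd_jq_k\big]-\dd_tw^* .
\]
Thus $\NN$ is a smooth function of $(x,y,t,v,p)$, where $p_j=\eps D_jv$. Its derivatives are bounded uniformly in $\eps$ and $\alpha$ when $(v,p)$ is bounded. Let $\NN_0$ be its value at $v=p=0$. Every term of $\NN_0$ contains a corrector or a derivative of one. Elliptic regularity in \eqref{cell} therefore gives
\begin{equation}\label{N0}
\|w^*\|_s+\|f\|_s+\|\NN_0\|_s\le C\|\nabla a\|_{C^{r-1}} .
\end{equation}

Two identities will prevent a loss of derivatives. First, $\NN$ is holomorphic in $p$, and
\begin{equation}\label{dN}
\partial\NN/\partial p_j=2(\alpha+i)\,a\Gamma_j .
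\end{equation}
Second, inserting $P_j$ into $\Gamma_j$ shows that $\eps\Re\Gamma_j=-D_j\log(1+\eps^2|w|^2)$. Equivalently,
\begin{equation}\label{rho}
D_j\rho=2\eps\rho\Re\Gamma_j,\qquad\rho=(1+\eps^2|w|^2)^{-2}.
\end{equation}

\begin{lemma}\label{l:back}
Under \eqref{S}, the map \eqref{ansatz} satisfies \eqref{back}.
\end{lemma}
\begin{proof}
Since $\eps\le\eta$, we have $\|p\|_{s-1}\le CX$. By \eqref{sob}, $|w|+|p|\le C\kappa(1+X)$, and hence $|\eps w|\le C$. Moreover,
\[
P_j=q_j+(\partial_{y_j}\chi_k)q_k+p_j+\eps f_j+\bar q_j(\eps w)^2,
\]
where $f_j$ does not depend on $v$ and is bounded in $H^s$. Now use $\partial_jm^\eps=\mathcal S'(\eps w)P_j$, together with \eqref{Sprop} and the last inequality in \eqref{sob}.
\end{proof}

\section{Sobolev norm estimates}\label{s:sob}

In this section $\eps\le\eta\le1$. By the \emph{layered case} we mean that (A3) holds and $\eta=1$. All fields are then independent of $y_2,\dots,y_n$.

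\subsection{Modified derivatives}
The commutator $[\dd_k,\LL]$ has size $1/\eps$ because of the curvature $F$. We therefore replace $\dd_k$ by
\[
Z_k=\dd_k+i\omega_k,\qquad
\omega_k=\begin{cases}\displaystyle\int_0^{x_1}F_{k1}\,dx_1&\text{in the layered case},\\[2mm] -\eps\chi_lF_{kl}&\text{otherwise}.\end{cases}
\]
The functions $\omega_k$ are real and bounded, and so are their derivatives. In the layered case on $\R^n$ this holds because $F$ is quadratic in $\nabla m_0\in H^r$. On $\T^n$, assumption (A3) makes $\omega_k$ periodic. We have
\[
[Z_k,D_j]=ib_{kj},\qquad b_{kj}=F_{kj}-D_j\omega_k .
\]
In the layered case $b_{k1}=0$ and $b_{kj}$ is independent of $y$. Otherwise
\[
b_{kj}=(\delta_{jl}+\partial_{y_j}\chi_l)F_{kl}+\eps\chi_l\,\partial_jF_{kl},
\]
and $a(\delta_{jl}+\partial_{y_j}\chi_l)$ is divergence free in $y$. In both cases,
\begin{equation}\label{b}
b_{kj}\ \text{ and }\ D_j(ab_{kj})\ \text{ are bounded, with their derivatives, uniformly in }\eps .
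\end{equation}

To control derivatives in $y$ we use $\Lambda=-\eps^2\LL$, which commutes with $\LL$. A \emph{word} is a product of at most $s$ factors $\eta Z_k$, including the empty product. Let $\mathfrak Z$ consist of all words and the operator $\Lambda^{s/2}$. Define
\[
E=\sum_{\ZZ\in\mathfrak Z}\|\ZZ v\|^2,\qquad G^2=\sum_{\ZZ\in\mathfrak Z}\|\eps D\ZZ v\|^2 .
\]

\begin{lemma}\label{l:ell}
We have $C^{-1}X^2\le E\le CX^2$ and $\|p\|_s\le C(G+\eps X)$. Moreover, $\|[\dd_t,\ZZ]v\|\le CX$ for $\ZZ\in\mathfrak Z$, and $\|[\ZZ,\eps D_j]v\|\le C\eps X$ if $\ZZ$ is a word.
\end{lemma}
\begin{proof}
In the variables $(x/\eta,y)$, the operator $(-\eta^2Z_kZ_k)^{s/2}+\Lambda^{s/2}$ has uniformly smooth coefficients. Its principal symbol is
\[
|\xi|^s+a^{s/2}\big|(\eps/\eta)\xi+\zeta\big|^s\ge c\,(|\xi|+|\zeta|)^s .
\]
The interior elliptic estimate, summed over unit balls, gives $E\simeq X^2$. The two commutator bounds follow from
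\[
[\dd_t,Z_k]=i(F_{tk}+\partial_t\omega_k),\qquad[\dd_t,\eps D_j]=i\eps F_{tj},\qquad[\eta Z_k,\eps D_j]=i\eps\eta\,b_{kj}.
\]
Next, $[\Lambda,\eps D_j]$ equals $\eps D_k(\partial_{y_j}a)\eps D_k$ plus $\eps^2$ times a first order operator in $\eps D$ with bounded coefficients. Hence
\[
\|[\Lambda^{s/2},\eps D_j]v\|\le C\|p\|_{s-1}+C\eps X .
\]
Applying the norm equivalence to $p_j$ gives $\|p\|_s\le C(G+\|p\|_{s-1}+\eps X)$. Interpolation between $\|p\|_s$ and $\|p\|\le G$ removes the middle term.
\end{proof}

\subsection{Commutators with the linear operator}
The next lemma determines the threshold $\alpha\sim\eps$.

\begin{lemma}\label{l:comm}
Let $\ZZ\in\mathfrak Z$. In the layered case, $\|[\ZZ,\LL]v\|\le CX$. In general, $\|[\ZZ,\LL]v\|\le C\eps^{-1}X$ and
\begin{equation}\label{comm}
\big|\langle[\ZZ,\LL]v,\ZZ v\rangle\big|\le CX^2+C\frac\eta\eps G^2 .
\end{equation}
\end{lemma}
\begin{proof}
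Only words need to be considered. We have
\[
[Z_k,\LL]=2iab_{kj}D_j+iD_j(ab_{kj}).
\]
By induction, $[\ZZ,\LL]v$ is a finite sum of terms $\eta(i\,ab_jD_jU+cU)$. Here $U=\ZZ'v$ for a word $\ZZ'$ of length at most $s-1$, and $c$ is bounded. The vector $(b_j)$ is a bounded multiple of an $x$-derivative, possibly of order zero, of some $(b_{kj})_j$. In particular $b_j$ and $D_j(ab_j)$ are bounded, by \eqref{b}. Also,
\[
\|\eta\,\dd U\|+\|\eps DU\|\le CX,\qquad\|\eps DU\|\le G .
\]
This proves the bound $C\eps^{-1}X$. In the layered case $b_1=0$, so $b_jD_jU=b_j\dd_jU$, and we obtain the bound $CX$.

To prove \eqref{comm}, put $V=\ZZ v$ and split $U=U^0+U^1$, where $U^0=\int_YU\,dy$. Since $D_jU^0=\dd_jU^0$, the contribution of $U^0$ is at most $CX^2$. For $U^1$, Poincar\'e's inequality in $y$ gives
\[
\|U^1\|\le C\|\eps DU-\eps\,\dd U\|\le C\Big(G+\frac\eps\eta X\Big).
\]
We integrate by parts and use the bound on $D_j(ab_j)$:
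\[
\eta\,|\langle ab_jD_jU^1,V\rangle|\le C\eta\|U^1\|\Big(\frac G\eps+X\Big)\le C\frac\eta\eps G^2+CXG+CX^2 .
\]
Finally, $XG\le X^2+(\eta/\eps)G^2$ because $\eps\le\eta$.
\end{proof}

\subsection{The nonlinear terms}
The letter $\Psi$ stands for increasing functions that do not depend on $\eps$ or $\alpha$.

\begin{lemma}\label{l:nonlin}
Let $\ZZ\in\mathfrak Z$.
\begin{enumerate}
\item[(a)] If $\eta=1$, then
\[
\big\|\ZZ\NN-2(\alpha+i)\eps a\Gamma_jD_j\ZZ v\big\|\le\Psi(\|v\|_{W^{2,\infty}})\,(X+\|\NN_0\|_s).
\]
\item[(b)] Under \eqref{S}, $\ |\langle\ZZ\NN,\ZZ v\rangle|\le C(1+X^2)(1+\kappa^2G^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Expand $\ZZ(\NN-\NN_0)$ by the chain rule. By \eqref{dN}, the terms with $s$ derivatives on $p$ agree with those of $2(\alpha+i)a\Gamma_j\ZZ p_j$. Every other term has at most $s-1$ derivatives on each factor $p$, at most $s$ on each factor $v$, and at most $s$ in total. The Gagliardo--Nirenberg--Moser inequalities \cite[Chapter 13, Section 3]{Tay} bound these terms by
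\[
\Psi(\|(v,p)\|_{W^{1,\infty}})\,(\|v\|_s+\|p\|_{s-1}).
\]
Finally, $\ZZ p_j-\eps D_j\ZZ v$ has order at most $s$ in $v$, so its norm is at most $CX$.

(b) By \eqref{sob} and \eqref{S}, multiplication by $\eps w$, $\eps\bar w$ or $(1+\eps^2|w|^2)^{-1}$ is bounded for the norm $\|\cdot\|_s$. Lemma~\ref{l:ell} and \eqref{S} give $\kappa\|p\|_s\le C(1+\kappa G)$. So multiplication by
\[
P_j=(q_j+\eps D_jw^*)+p_j+\bar q_j(\eps w)^2
\]
has norm at most $C(1+\kappa G)$. Write
\[
\NN=(\alpha+i)\eps D_jh_j+\NN_1,\qquad h_j=a\bar q_jv^2 .
\]
The terms $a\Gamma_jP_j$ and $\eps\bar q_tw^2$ in $\NN_1$ are products of $w$ or $\bar w$, bounded multipliers, and at most two factors $P_j$. The other terms of $\NN_1$ are affine in $(v,p)$. Hence
\[
\|\NN_1\|_s\le C(1+X)(1+\kappa G)^2,
\]
which suffices for this part.

It remains to treat $h$, for which $\|h\|_s\le C\kappa X^2$. If $\ZZ$ is a word, we commute it with $\eps D_j$ and integrate by parts:
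\[
|\langle\ZZ\eps D_jh_j,\ZZ v\rangle|\le C\kappa X^2(G+\eps X)\le CX^2(1+\kappa G).
\]
If $\ZZ=\Lambda^{s/2}$, we use instead
\[
\|\eps D_jh_j\|_s\le C\kappa X(X+\|p\|_s),\qquad\|\Lambda^{s/2}v\|\le C\min(X,\|p\|_s).
\]
The product of these two bounds is at most $C\kappa X^2\|p\|_s\le CX^2(1+\kappa G)$.
\end{proof}

\section{Energy estimates}\label{s:en}

For $\ZZ\in\mathfrak Z$, equation \eqref{v} shows that $V=\ZZ v$ satisfies
\begin{equation}\label{V}
\dd_tV=(\alpha+i)\LL V+\ZZ\NN+(\alpha+i)[\ZZ,\LL]v+[\dd_t,\ZZ]v .
\end{equation}

\subsection{An estimate that needs no damping}
Here $\eta=1$. With the weight $\rho$ from \eqref{rho}, set
\[
E_\rho=\sum_{\ZZ\in\mathfrak Z}\int\rho\,|\ZZ v|^2\,dx\,dy .
\]
Then $E_\rho\simeq X^2$, with constants that depend on an upper bound for $\|\eps w\|_{L^\infty}$.

\begin{proposition}\label{p:undamped}
For each $\eps$ and each $\alpha\in[0,1]$, problem \eqref{v} has a local solution that is continuous in time with values in every $H^k(\Omega\times Y)$. It can be continued within $[0,T]$ as long as $X$ is bounded, and
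\begin{equation}\label{undamped}
\frac{dE_\rho}{dt}\le\Psi(\|v\|_{W^{2,\infty}})\,(X^2+\|\NN_0\|_s^2)+\frac C\eps X^2 .
\end{equation}
The last term is absent in the layered case.
\end{proposition}
\begin{proof}
We begin with \eqref{undamped}. Multiply \eqref{V} by $\rho\bar V$, integrate and take real parts. Lemmas~\ref{l:ell}, \ref{l:comm} and \ref{l:nonlin}(a) control everything except $\int\partial_t\rho\,|V|^2$ and
\[
\mathcal I=\Re\,(\alpha+i)\int\rho\bar V\,\big(\LL V+2\eps a\Gamma_jD_jV\big).
\]
By \eqref{v}, $|\eps^2\dd_tw|\le\Psi(\|v\|_{W^{2,\infty}})$, so $\partial_t\rho$ obeys a bound of the same form. In $\mathcal I$ we integrate by parts. By \eqref{rho} the real part of $\Gamma_j$ cancels, and we are left with
\[
\mathcal I=-\alpha\int\rho a|DV|^2-2\eps\int\rho a\Im\Gamma_j\,\Re(\bar VD_jV)-2\alpha\eps\int\rho a\Im\Gamma_j\,\Im(\bar VD_jV).
\]
The second term equals $\int\eps D_j(\rho a\Im\Gamma_j)\,|V|^2$. The sum of the first and third is at most $\alpha\eps^2\int\rho a|\Gamma|^2|V|^2$. Thus $\mathcal I\le\Psi(\|v\|_{W^{2,\infty}})X^2$, and \eqref{undamped} follows.

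For existence, fix $\eps$ and add $\delta(\dd_j\dd_j+\Delta_y)v$, with $0<\delta\le1$, to the right side of \eqref{v}. This gives a semilinear, uniformly parabolic system, which has a local smooth solution. We use the elliptic estimate in the proof of Lemma~\ref{l:ell} with one more derivative. It shows that the new term contributes to $dE_\rho/dt$ at most
\[
-c\delta(\inf\rho)\|v\|_{s+1}^2+\delta\Psi\,\|v\|_{s+1}X\le\Psi X^2 .
\]
The bound on $\partial_t\rho$ is unchanged, and \eqref{rho} holds for every $w$. So \eqref{undamped} holds uniformly in $\delta$.

The time derivative $\dd_tv$ is bounded in terms of $\eps$ and $\|v\|_{W^{2,\infty}}\le CX$. Hence $\rho$ stays comparable to its initial value for a short time. We obtain a bound on $X$ on an interval that depends only on $\eps$ and the initial value of $X$. Estimate \eqref{undamped} is valid for every even $s>n+2$ and is linear in $X^2$, so all higher norms are bounded on the same interval. Letting $\delta\to0$ along a subsequence gives the solution. Restarting the argument gives the continuation criterion.
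\end{proof}

\begin{remark}\label{r:loc}
The equation for $m_0$ was used only to bound $f$ uniformly in $\eps$. We may therefore apply Proposition~\ref{p:undamped} with $\eps=1$, a constant coefficient, and the time independent map $m_\init$ in the role of $m_0$. After a linear change of variables, this gives (A2) for some $T>0$, with bounds uniform in $\alpha\in[0,1]$.
\end{remark}

\subsection{An estimate that uses the damping}

\begin{proposition}\label{p:damped}
Inequality \eqref{damped} holds under \eqref{S}. In the layered case its last term can be omitted.
\end{proposition}
\begin{proof}
Take the real part of the inner product of \eqref{V} with $V$. The first term on the right gives
\[
-\alpha\int a|DV|^2\le-(\min a)\,\frac\alpha{\eps^2}\,\|\eps DV\|^2 .
\]
The other three terms are bounded by Lemmas~\ref{l:nonlin}(b), \ref{l:comm} and \ref{l:ell}, in this order. Now sum over $\ZZ\in\mathfrak Z$.
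\end{proof}

\section{Failure of the uniform estimates}\label{s:fail}

We prove Theorem~\ref{t:sharp}. It suffices to take $n=2$, since a two-dimensional example can be extended as a constant in the remaining variables. We first construct a medium for which $\HH$ has a fourfold eigenvalue on which the compressions of $B_1$ and $B_2$ do not commute. On times of order $\eps$, the spin waves with this frequency solve a linear hyperbolic system. We then choose the datum so that the solution of that system is unbounded.

\subsection{The medium}
Write $c_j=\cos2\pi y_j$ and $c_j'=\cos4\pi y_j$, and consider
\[
a=1+\delta b+2\delta^2\theta_2(c_1'+c_2'),\qquad b=2c_1+2c_2+4c_1c_2+4\theta_1c_1'c_2' .
\]
This function has all the symmetries of the square.

\begin{lemma}\label{l:medium}
For each small $\delta>0$ there are $\theta_1=1+O(\delta)$ and $\theta_2=O(\delta)$ for which $\HH$ has an eigenvalue $\lambda>0$ of multiplicity four with the following properties. Let $\Pi$ be the orthogonal projection onto the eigenspace. There are a real orthonormal basis $\mathsf S_1,\mathsf S_2,\mathsf W,\mathsf W'$ of this space and numbers $\mathsf v>0$, $c_*\ne0$ and $\mu,\mu'>0$ with $\mu^2+\mu'^2=1$, such that
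\begin{gather*}
\Pi\chi_1=c_*\mathsf S_1,\qquad\Pi\chi_2=c_*\mathsf S_2,\qquad \Pi B_1\mathsf S_2=\Pi B_2\mathsf S_1=0,\\
\Pi B_1\mathsf S_1=\mathsf v\,\mathsf W,\qquad\Pi B_2\mathsf S_2=\mathsf v\,(\mu\mathsf W+\mu'\mathsf W').
\end{gather*}
Moreover, $\Pi B_j$ maps $\mathsf W$ and $\mathsf W'$ to multiples of $\mathsf S_j$.
\end{lemma}
\begin{proof}
In the basis $e^{2\pi i\xi\cdot y}$, the operator $\HH/4\pi^2$ has the matrix $\hat a(\xi-\xi')\,\xi\cdot\xi'$. For $\delta=0$, the eigenvalue $1$ belongs to the four vectors $\xi\in\mathbb Z^2$ with $|\xi|=1$. The eigenfunctions $c_1+c_2$, $c_1-c_2$, $\sin2\pi y_1$ and $\sin2\pi y_2$ lie in four mutually orthogonal symmetry classes. These classes are defined by the parities in $y_1$ and $y_2$ and, for the first two, by the parity under exchange of $y_1$ and $y_2$. Within each class the eigenvalue is simple, so it continues analytically in $(\delta,\theta_1,\theta_2)$; see \cite[Chapter VII]{Kato}. Call these continuations $\lambda_+,\lambda_-,\lambda_S,\lambda_S$. The last two coincide by symmetry.

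The coefficient $\hat b$ equals $1$ at $(\pm1,0)$, $(0,\pm1)$ and $(\pm1,\pm1)$. It equals $\theta_1$ at $(\pm2,\pm2)$ and vanishes elsewhere. Hence $\hat b(\xi-\xi')\,\xi\cdot\xi'=0$ for all unit vectors $\xi,\xi'$, and there is no shift of first order. The shifts of second order are given by the quadratic form with matrix
\[
\mathsf M(\xi,\xi')=-\theta_2\mathbf 1_{\{\xi'=-\xi\}}-\sum_{|\zeta|\ne1}\frac{\hat b(\zeta-\xi)\,\hat b(\zeta-\xi')\,(\xi\cdot\zeta)(\xi'\cdot\zeta)}{|\zeta|^2-1}.
\]
For $\xi'=-\xi$ every term of the sum vanishes. For $\xi=(1,0)$ and $\xi'=(0,1)$, only $\zeta=(1,1)$, $(2,-1)$ and $(-1,2)$ contribute, and the corresponding terms are $1$, $-\theta_1/2$ and $-\theta_1/2$. By symmetry, $\mathsf M(\xi,\xi')=\theta_1-1$ whenever $\xi\perp\xi'$, and the diagonal entries are all equal. Therefore
\[
\frac{\lambda_+-\lambda_-}{\delta^2}=4(\theta_1-1)+O(\delta),\qquad
\frac{\lambda_S-\frac12(\lambda_++\lambda_-)}{\delta^2}=2\theta_2+O(\delta).
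\]
Both quotients are analytic. The implicit function theorem gives $\theta_1(\delta)$ and $\theta_2(\delta)$ for which the four eigenvalues coincide. For small $\delta$ the rest of the spectrum stays away from them.

We obtain a real orthonormal basis
\[
\mathsf S_j=\sqrt2\sin2\pi y_j+O(\delta),\qquad\mathsf C_j=\sqrt2\,c_j+O(\delta).
\]
These functions have the parities of their leading terms, and exchanging $y_1$ and $y_2$ exchanges the indices. The operator $B_j$ reverses the parity in $y_j$ and preserves the other one. This gives $\Pi B_1\mathsf S_2=\Pi B_2\mathsf S_1=0$ and $\Pi B_j\mathsf C_k\in\R\mathsf S_j$. It also gives
\[
\Pi B_1\mathsf S_1=\mathsf v_1\mathsf C_1+\mathsf v_2\mathsf C_2,\qquad\Pi B_2\mathsf S_2=\mathsf v_2\mathsf C_1+\mathsf v_1\mathsf C_2,\qquad\mathsf v_1=4\pi+O(\delta).
\]
The first order corrections of the eigenfunctions are orthogonal to the unperturbed eigenspace, and this space is invariant under $\partial_{y_1}$. So they do not contribute to $\mathsf v_2$ at order $\delta$, and
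\[
\mathsf v_2=\int_Ya\,(\mathsf C_2\partial_{y_1}\mathsf S_1-\mathsf S_1\partial_{y_1}\mathsf C_2)=4\pi\delta\int_Yb\,c_1c_2+O(\delta^2)=4\pi\delta+O(\delta^2).
\]
The vectors $\Pi B_1\mathsf S_1$ and $\Pi B_2\mathsf S_2$ thus have the same length $\mathsf v$. The cosine of their angle is $\mu=2\mathsf v_1\mathsf v_2/(\mathsf v_1^2+\mathsf v_2^2)\in(0,1)$. This determines $\mathsf W$ and $\mathsf W'$ in the span of $\mathsf C_1,\mathsf C_2$.

Finally, $\chi_j$ has the same parities as $\mathsf S_j$, so $\Pi\chi_j=c_*\mathsf S_j$. By \eqref{cell},
\[
\lambda c_*=\int_Y\mathsf S_1\,\partial_{y_1}a=-2\sqrt2\,\pi\delta+O(\delta^2)\ne0 . \qedhere
\]
\end{proof}

We fix such a medium. The data will have the form
\begin{equation}\label{data}
m_\init=(\cos h\,\cos2\pi x_2,\ -\cos h\,\sin2\pi x_2,\ \sin h),\qquad h=h(x_1)\in C^\infty(\T).
\end{equation}
In the global frame $e_1=-\partial m_\init/\partial h$, $e_2=ie_1$, we have at $t=0$
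\[
A_1=0,\qquad A_2=A:=2\pi\sin h,\qquad q_1=-\tfrac12h',\qquad q_2=i\pi\cos h .
\]
We extend the frame to $t>0$ by parallel transport, so that $\dd_t=\partial_t$. By Remark~\ref{r:loc}, (A2) holds for some $T>0$, uniformly in $\alpha$.

\subsection{The spin waves on times of order $\eps$}
Let $\dd_j^0$ and $q_j^0$ denote $\dd_j$ and $q_j$ at $t=0$. Let $\psi(x,y,\sigma)$, with $\Pi\psi=\psi$, solve the symmetric hyperbolic system
\begin{equation}\label{psi}
\partial_\sigma\psi=i\,\Pi B_j\dd_j^0\psi,\qquad\psi(0)=-c_*q_k^0\,\mathsf S_k .
\end{equation}
Its $L^2$ norm is conserved.

\begin{lemma}\label{l:limit}
Let $\eps\to0$ and $\alpha/\eps\to0$ along a sequence, and fix $\sigma_0>0$. Then $m^\eps$ is smooth on $[0,\sigma_0\eps]$ for small $\eps$. At $t=\sigma_0\eps$ we have
\[
\|\psi(\sigma_0)\|_{L^\infty}\le C\Big(1+\liminf\min\big\{\|\nabla m^\eps\|_{L^\infty},\ \eps^{-1}\|m^\eps-m_0\|_{L^\infty}\big\}\Big),
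\]
where $C$ does not depend on $\sigma_0$.
\end{lemma}
\begin{proof}
Take $\eta=1$. As long as $X\le R$ and $\eps(1+R)\le1$, Proposition~\ref{p:undamped} gives
\[
\frac{dE_\rho}{dt}\le\frac C\eps E_\rho+\Psi(R).
\]
Choose $R$ to be a large multiple of $e^{C\sigma_0}$, and then $\eps$ small. It follows that $v$ exists and $X\le R$ on $[0,\sigma_0\eps]$.

Put $u^\eps(\sigma)=e^{i\lambda\sigma/\eps}v(\eps\sigma)$. By \eqref{DL} and \eqref{v},
\[
\partial_\sigma u^\eps=-\frac i\eps(\HH-\lambda)u^\eps+iB_j\dd_j^0u^\eps+O(\eps+\alpha/\eps)
\]
in $L^\infty(\Omega\times Y\times[0,\sigma_0])$. Multiplying by $\eps$, we see that every weak limit $u$ of $u^\eps$ satisfies $(\HH-\lambda)u=0$, that is, $u=\Pi u$. Applying $\Pi$ to the equation removes the singular term. So $\Pi u^\eps$ is uniformly Lipschitz, and every limit solves \eqref{psi}. By uniqueness, $\Pi u^\eps\to\psi$ uniformly.

Since $\Pi$ annihilates constants,
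\[
\|\Pi v\|_{L^\infty}\le C\min\{\|v\|_{L^\infty},\|\nabla_yv\|_{L^\infty}\}.
\]
Every point of $\Omega\times Y$ is within distance $\sqrt2\,\eps$ of a point of the form $(x,x/\eps)$, and $\|v\|_{W^{2,\infty}}\le CR$. Up to $o(1)$, both suprema on the right may therefore be taken over such points. There \eqref{Sprop} gives
\[
|m^\eps-m_0|=(2+o(1))\,\eps|w|,\qquad|\partial_jm^\eps|=(2+o(1))\,|P_j| .
\]
Finally, $|w-v|+|P_j-\partial_{y_j}v|\le C+o(1)$, with $C$ independent of $\sigma_0$.
\end{proof}

\subsection{Resonant absorption}
Write
\[
\psi=U_1\mathsf S_1+U_2\mathsf S_2+\Sigma\,\mathsf W+\Theta\,\mathsf W'
\]
and replace $\mathsf v\sigma$ by $\sigma$. The operators $\Pi B_j\Pi$ are antisymmetric, so Lemma~\ref{l:medium} determines them completely. For the data \eqref{data} the solution depends only on $x=x_1$, and \eqref{psi} becomes
\begin{equation}\label{sys}
\begin{aligned}
\partial_\sigma U_1&=-i\partial_x\Sigma,&\qquad\partial_\sigma\Sigma&=i\partial_xU_1-\mu AU_2,\\
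\partial_\sigma U_2&=A(\mu\Sigma+\mu'\Theta),&\partial_\sigma\Theta&=-\mu'AU_2 .
\end{aligned}
\end{equation}
Initially $U_1=\frac12c_*h'$, $U_2=-i\pi c_*\cos h$ and $\Sigma=\Theta=0$. The pair $(U_1,\Sigma)$ is a propagating wave. At each point $x$ it drives an oscillator $(U_2,\Theta)$ with frequency $\mu'A(x)$.

\begin{lemma}\label{l:unbdd}
There is $h\in C^\infty(\T)$ for which $\sup_{\sigma>0}\|\psi(\sigma)\|_{L^\infty}=\infty$.
\end{lemma}
\begin{proof}
Let $\mathcal F_0$ be the set of real $h\in C^\infty(\T)$ that vanish near $x=0$. Its closure $\mathcal F$ in $C^\infty(\T)$ is a complete metric space. On bounded time intervals, the solution of \eqref{sys} depends continuously on $h$ in $H^1(\T)$. Hence the sets
\[
\mathcal O_M=\Big\{h\in\mathcal F:\ \sup_\sigma\|\psi(\sigma)\|_{L^\infty}>M\Big\}
\]
are open. By Baire's theorem it suffices to show that every $h\in\mathcal F_0$ lies in the closure of every $\mathcal O_M$.

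\emph{Step 1: the perturbation.} Choose a nonempty open interval $I$, with $0\notin\bar I$, on which $h=0$, and a point $x_*\in I$. Let $J=\{A\ne0\}$ and
\[
\beta=\frac{\mu^2|I|}{\mu'^2+\mu^2|J|}>0,\qquad\gamma=\sqrt{1+\beta},\qquad\omega=\mu'\gamma .
\]
Take uniformly bounded real functions $g_k\in C_c^\infty(I)$ with $g_k(x_*)=\gamma$ and $g_k\to1$ almost everywhere on $I$. Then take $\delta_k\downarrow0$ so small that $\delta_kg_k\to0$ in $C^\infty$. The functions
\[
h_k=h+\arcsin(\delta_kg_k/2\pi)
\]
belong to $\mathcal F_0$ and tend to $h$. For them, $A$ in \eqref{sys} is replaced by $A+\delta_kg_k$. We denote the solutions by $U_1^k,U_2^k,\Sigma^k,\Theta^k$ and regard them as functions of the slow time $\tau=\delta_k\sigma$.

\emph{Step 2: the weak limit.} The solutions are bounded in $L^\infty(0,\infty;L^2(\T))$. Let $U_1,U_2,\Sigma,\Theta$ be a weak-$*$ limit along a subsequence. We pass to the limit in \eqref{sys}.
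\begin{itemize}
\item The equation for $U_1$ gives $\partial_x\Sigma=0$, so $\Sigma=\Sigma(\tau)$.
\item On $J$, the equation for $U_2$ gives $\mu\Sigma+\mu'\Theta=0$.
\item Outside $I\cup J$ we have $A+\delta_kg_k=0$, and hence $\Theta=0$.
\item On $I$ we get $\partial_\tau U_2=\mu\Sigma+\mu'\Theta$ and $\partial_\tau\Theta=-\mu'U_2$. The initial values are $\Theta=0$ and $U_2=u_0:=-i\pi c_*\neq0$. Thus $\Theta=\Theta_I(\tau)$ is independent of $x$ on $I$.
\end{itemize}
System \eqref{sys} conserves $\int(\mu'\Sigma-\mu\Theta)\,dx$, which vanishes initially. Therefore
\[
\mu'\Sigma=\mu\Big(|I|\,\Theta_I-|J|\,\frac\mu{\mu'}\Sigma\Big),\qquad\text{that is,}\qquad\mu\Sigma=\mu'\beta\,\Theta_I .
\]
It follows that $\Theta_I''=-\omega^2\Theta_I$, with $\Theta_I(0)=0$ and $\Theta_I'(0)=-\mu'u_0$. Hence
\[
\Sigma(\tau)=\Sigma_0\sin\omega\tau,\qquad\Sigma_0\ne0 .
\]

\emph{Step 3: the resonant point.} At $x_*$ the oscillator has exactly the frequency $\omega$ in the time $\tau$. Duhamel's formula gives
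\[
\Theta^k(x_*,\tau)=-U_2^k(x_*,0)\sin\omega\tau-\mu\gamma\,\Phi_k(x_*),\qquad
\Phi_k(x)=\int_0^\tau\sin\omega(\tau-\tau')\,\Sigma^k(x,\tau')\,d\tau' .
\]
Fix $\tau$. Since $\partial_x\Sigma^k=i\delta_k\partial_\tau U_1^k$, an integration by parts in $\tau'$ shows that $\|\partial_x\Phi_k\|_{L^2}=O(\delta_k)$. So $\Phi_k$ converges uniformly to its weak limit. By Step~2 this limit is the constant
\[
\Sigma_0\int_0^\tau\sin\omega(\tau-\tau')\sin\omega\tau'\,d\tau'=\frac{\Sigma_0}2\Big(\frac{\sin\omega\tau}\omega-\tau\cos\omega\tau\Big).
\]
Take $\tau=\pi l/\omega$ with $l\in\mathbb N$. Then $|\Theta^k(x_*,\tau)|\to\mu\gamma|\Sigma_0|\tau/2$, which exceeds $M$ if $l$ is large. Since $|\Theta^k(x_*,\tau)|$ is at most the $L^\infty$ norm of the corresponding solution of \eqref{psi}, we get $h_k\in\mathcal O_M$ for large $k$ in the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
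Take $a$ from Lemma~\ref{l:medium}, and take the datum \eqref{data} with $h$ from Lemma~\ref{l:unbdd}. Neither depends on the sequence $(\eps,\alpha)$. Choose times $\sigma_l$ with $\|\psi(\sigma_l)\|_{L^\infty}\to\infty$, and apply Lemma~\ref{l:limit} to each of them. If $l(\eps)$ tends to infinity slowly enough, then $t_\eps=\eps\,\sigma_{l(\eps)}$ has all the stated properties.
\end{proof}

\end{document}
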